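\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\bf proof}\quad}{\hfill{\em q.e.d.}\par\medskip}
\newcommand{\I}{\mathrm{I}}
\newcommand{\To}{\Rightarrow}
\newcommand{\SMC}{\mathbf{SyMonCl}}
\newcommand{\RC}{\mathbf{RelCl}}
\newcommand{\AC}{\mathbf{AffCl}}
\newcommand{\CC}{\mathbf{CartCl}}
\newcommand{\Par}{\mathbf{Par}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}
\title{Coherence in Closed Substructural Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Petri\'c's coherence theorems for relevant and affine categories are
extended to closed categories of these two kinds, with no restriction on the
unit object. A diagram commutes in the free relevant closed category iff it
commutes in finite sets and partial functions. A diagram commutes in the free
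affine closed category iff it commutes in sets when every letter is read as a
two-element set, and this is so whenever its two sides have the same graph.
We also prove the conjecture of Do\v sen and Petri\'c on isomorphic objects of
the free relevant closed category.
\end{abstract}

\noindent In \cite{P} Petri\'c proved that the canonical arrows of relevant,
affine and cartesian categories are determined by their graphs. These
categories account for the structural rules of the corresponding logics. Here
we add implication. Graphs can then no longer suffice in the relevant case,
since there may be infinitely many arrows of one type. But a graph in the sense
of \cite{P} carries the same information as the map that copies and permutes
coordinates according to it. In this form the relevant coherence theorem does
extend to all arrows, provided we admit partial functions (Theorem~1). The
affine theorem extends in both forms (Theorem~2).

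For symmetric monoidal closed categories, Kelly and Mac\,Lane \cite{KM} proved
coherence under a restriction on the unit, and Soloviev \cite{So} showed that
all equations can be tested in a concrete category such as vector spaces.
Canonical representations of these arrows are the subject of the recent paper
\cite{AHH}. For the typed lambda calculus, Friedman \cite{F} and Statman
\cite{St} proved completeness with respect to sets and finite sets, and we
borrow their idea of letting functions represent terms. Closest to our affine
theorem are the results on uniqueness of normal proofs in \cite{BS,Hi,Ao} and
the nets and games of \cite{MO}. The free relevant closed category and its
model in partial functions are described by Do\v sen and Petri\'c in
\cite{DP07}. We know of no earlier coherence theorem or decision procedure for
its arrows. The conjecture at the end of \cite{DP07}, proved in \cite{DP97} for
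formulae without repeated letters, is our Theorem~3.

\section{Closed substructural categories}

Consider a symmetric monoidal category with multiplication $\cdot$ and unit
$\I$. It is {\em relevant} if it has a natural transformation
$\mathbf w_A:A\to A\cdot A$ that is coassociative and cocommutative, such that
$\mathbf w_\I$ is the unit isomorphism and $\mathbf w_{A\cdot B}$ is
$\mathbf w_A\cdot\mathbf w_B$ followed by the exchange of the middle factors.
It is {\em affine} if $\I$ is terminal, with arrows $\mathbf k_A:A\to\I$.
We use the following result (\cite{P}, Lemmata 5 and 7).
\begin{quote}\em
In the free relevant category, and in the free affine category, two parallel
arrows are equal if no letter occurs twice in their domain.
\end{quote}

The category is {\em closed} if every functor $A\cdot\_$ has a right adjoint
$A\To\_$, with counit $\varepsilon_{A,B}:A\cdot(A\To B)\to B$ and unit
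$\eta_{A,B}:B\to A\To(A\cdot B)$. Denote by $\SMC$, $\RC$, $\AC$ and $\CC$ the
symmetric monoidal, relevant, affine and cartesian closed categories freely
generated by an infinite set of letters. Their objects are the {\em formulae}
built from letters and $\I$ with $\cdot$ and $\To$. Their {\em morphism-terms}
are built from identities, the structural arrows, $\varepsilon$ and $\eta$ by
composition, $\cdot$ and $A\To\_$. In \cite{DP07}, $\RC$ is called {\bf RMC}.

The category $\Par$ of sets and partial functions, which is equivalent to that
of pointed sets, is relevant closed. Multiplication is the cartesian product of
sets, $\mathbf w$ is the diagonal, and $Y\To Z$ is the set of {\em nonempty}
partial functions from $Y$ to $Z$. The transpose of $h$ sends $x$ to
$h(\_\,,x)$ if this function is nonempty, and is undefined at $x$ otherwise.
For a set $X$, let $\Par_X:\RC\to\Par$ be the structure-preserving functor that
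sends every letter to $X$. Let $\Set_X$ be the analogous functor from any of the
four free categories to the cartesian closed category of sets.

An occurrence in a formula is {\em negative} if it lies on the left of an odd
number of implications, and {\em positive} otherwise. A formula is {\em proper}
(cf.\ \cite{KM}) if it has no subformula $A\To B$ where $A$ contains a letter
and $B$ does not. A {\em prime} is a letter or a formula
\[ (P_1\cdots P_m)\To(Q_1\cdots Q_n),\qquad m\geq 1,\ n\geq 0, \]
whose {\em inputs} $P_i$ and {\em outputs} $Q_j$ are primes. The empty product
is $\I$. By induction, using $\I\To B\cong B$, every formula is isomorphic in
$\SMC$ to a product of primes with the same positive and negative occurrences
of letters. If the formula is proper, then $n\geq1$ throughout.

Arrows $A\to B$ correspond bijectively to arrows $\I\to(A\To B)$, and
structure-preserving functors respect this bijection. So it is enough to compare
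arrows from $\I$ to a product of primes.

\section{Terms and normal forms}

In this section and the next, $\mathcal C$ is $\RC$ or $\AC$. We suppress the
associativity and unit isomorphisms and regard an object as the list of its
factors, which are letters and implications. Every variable has such a factor
as its type. {\em Terms} are typed in the usual way and have the forms
\[ x,\qquad \tup{t_1,\ldots,t_n},\qquad t(s),\qquad \lambda\bar x.t,\qquad
   (\bar x:=s;\ t). \]
Here $\bar x$ is a list of distinct variables, possibly empty, and the
{\em declaration} $\bar x:=s$ binds $\bar x$ in $t$. Nested tuples are
flattened, $\tup t$ is $t$, and bound variables may be renamed. For $\RC$ we
require that every bound variable occur in its scope. For $\AC$ we require that
no subterm have two free occurrences of one variable.

A {\em context} for $t$ is a list of distinct variables containing the free
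variables of $t$, and in the case of $\RC$ no others. A term denotes an arrow
from the product of the types of its context to its own type. The five forms
are interpreted by an identity, multiplication, $\varepsilon$, transposition
and composition. Each is preceded by the structural arrow that distributes the
context among the subterms, which is unique by the result quoted from \cite{P}.
Every morphism-term is easily translated into a term.

Substitution is interpreted by composition. This follows by induction on the
term into which we substitute. One uses naturality of $\mathbf w$ where the
variable is shared by several subterms, naturality of $\mathbf k$ where it is
absent, and naturality of transposition under $\lambda$. The argument applies
also to a placeholder $z$ of arbitrary type. Together with the adjunction, it
gives the following equations, in any context for both sides:
\begin{gather}
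(\bar x:=\tup{\bar s};\ t)=t[\bar s/\bar x],\\
(\lambda\bar x.t)(s)=(\bar x:=s;\ t),\qquad v=\lambda\bar x.v(\bar x),\\
u[s/z]=(\bar x:=s;\ u[\tup{\bar x}/z])\qquad(\bar x\mbox{ new}).
\end{gather}
Let $H[\ ]$ be a term with one hole, which does not contain $\bar x$ and binds
no free variable of $s$. Apply (3) and (1) with $H[\bar x:=z;\,t]$ for $u$, and
then with $(\bar x:=z;\,\bar y:=z;\,t)$ for $u$. We obtain
\begin{gather}
H[\bar x:=s;\ t]=(\bar x:=s;\ H[t]),\\
(\bar x:=s;\ \bar y:=s;\ t)=(\bar x:=s;\ t[\bar x/\bar y])\qquad
\mbox{in }\RC.
\end{gather}
We write $s\approx t$ if $s$ and $t$ have the same free variables and denote
the same arrow in the context made of these variables. This relation is a
congruence. For lists it is meant componentwise.

A {\em value} is a variable or an abstraction $\lambda\bar x.M$ with $M$ a
block. A {\em block} is a term
\[ (\bar y_1:=U_1(\bar V_1);\ \ldots;\ \bar y_r:=U_r(\bar V_r);\
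   \tup{\bar W}),\qquad r\geq0, \]
made of values. The terms $U_j(\bar V_j)$ are its {\em calls}, with {\em heads}
$U_j$ and {\em arguments} $\bar V_j$, and $\bar W$ are its {\em results}.
Variables whose type is a letter are {\em normal}. An abstraction or a call is
{\em normal} if the following hold throughout it.
\begin{itemize}
\item[(a)] Every head is a variable, and every variable that is an argument or
a result has a letter as its type.
\item[(b)] In every $\lambda\bar x.M$, each call of $M$ has a free variable
that belongs to $\bar x$ or is declared earlier in $M$.
\item[(c)] (Required only for $\AC$.) Every declaration binds at least one
variable that occurs in its scope.
\end{itemize}
Condition (b) is known in functional programming as full laziness; the idea
goes back to \cite{Wa}. In $\RC$, condition (c) can fail only at calls of type
$\I$.

\begin{lemma}
For every morphism-term $\I\to T_1\cdots T_n$ of $\mathcal C$, with $T_i$
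prime, one can compute a tuple of closed normal values that denotes the same
arrow. The types of the values and variables in its $i$-th member are primes
occurring in $T_i$.
\end{lemma}
\begin{proof}
We translate the morphism-term into a closed term and transform it in four
steps.

$1^\circ$ By induction, every term is equal to a block. We move declarations to
the front by (4), eliminate declarations of tuples of values by (1), and replace
$U(\bar V)$ by $(\bar y:=U(\bar V);\tup{\bar y})$ using (3).

$2^\circ$ A call whose head is an abstraction is a redex, and its degree is the
length of the type of that head. Choose a redex of maximal degree that contains
no other of this degree. By (1), (2) and (4),
\[ (\bar y:=(\lambda\bar x.(L;\tup{\bar W}))(\bar V);\ M)
   =(L;\ M[\bar W/\bar y])[\bar V/\bar x], \]
where $L$ is a list of declarations. Only proper parts of the chosen redex are
copied. The head of a new redex has the type of some $x_i$ or $y_j$, which is
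shorter. So the number of redexes of maximal degree falls, and by repeating
this we remove all redexes.

$3^\circ$ Replace an argument or result $v$ that is a variable of implicational
type by $\lambda\bar x.(\bar y:=v(\bar x);\tup{\bar y})$. This creates no
redex, and the new variables have shorter types. By repeating this we reach (a).

$4^\circ$ If a declaration violates (b), move it by (4) out of the abstraction,
to just before the declaration or tuple of results in which the abstraction
stands. In $\AC$, if a declaration violates (c), delete it by (3). Both
operations preserve (a). Give each declaration the weight one plus the number
of abstractions enclosing it. Both operations lower the total weight, so the
process ends.

The closed block obtained has no declaration at its outer level, since the head
of the first would be free. Hence it is a tuple of values. The claim about
types follows from (a), by reading each value from left to right.
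\end{proof}

\section{Runs of normal values}

From now on all variables have prime types. Two normal calls $v(\bar U)$ and
$v'(\bar U')$ are {\em similar} if $v$ is $v'$ and $\bar U\approx\bar U'$. An
{\em event} is a similarity class of calls. It has a well-defined set of free
variables.

Call the variables used so far {\em plain}. For each event $e$ whose head has
outputs $Q_1,\ldots,Q_n$, introduce new variables $e^1,\ldots,e^n$ of these
types, the {\em names} of $e$. The names give rise to new events, which receive
names in turn, and so on through $\omega$ stages. The set $\rho$ of {\em roots}
is defined by recursion on the stages. For plain $x$ we put $\rho(x)=\{x\}$.
The roots of a term or an event are those of its free variables, and
$\rho(e^i)=\rho(e)$.

Let $V=\lambda\bar x.M$ be normal. A list $\bar z$ of distinct plain variables
of the types of $\bar x$ is {\em fresh} for $V$ if it is disjoint from
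$\rho(V)$. The {\em run} of $V$ at such a list is the following procedure.
Substitute $\bar z$ for $\bar x$ in $M$, and take the declarations of $M$ from
left to right. On reaching $\bar y_j:=t_j$, with the earlier substitutions
already made, record the event $e_j$ of $t_j$, drop the declaration, and
substitute the names of $e_j$ for $\bar y_j$ in the rest.

Let $E(V,\bar z)$ be the set of recorded events and $R(V,\bar z)$ the final
list of results. The arguments of the calls $t_j$ and the members of
$R(V,\bar z)$ are the {\em successors} of $V$ at $\bar z$. By (b) and induction
on $j$,
\begin{equation}
\rho(e)\cap\bar z\neq\emptyset\quad\mbox{and}\quad
\rho(e)\subseteq\rho(V)\cup\bar z\qquad\mbox{for }e\in E(V,\bar z).
\end{equation}
In particular, no name of such an event is free in $V$. In $\AC$ the heads of
the $t_j$ are distinct, again by induction on $j$, so the $e_j$ are distinct
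and the run never identifies two variables. In both categories the successors
are normal values shorter than $V$, with roots in $\rho(V)\cup\bar z$.

\medskip\noindent{\bf Example}\quad
Let $h$ have type $p\To\I$ and $f$ type $p\To q$. The run of
\[ \lambda x.(():=h(x);\ y:=f(x);\ y':=f(x);\ \tup{y,y'}) \]
at $z$ records two events, that of $h(z)$ and the event $e$ of $f(z)$. Its
results are $e^1,e^1$. The first event leaves no trace in the results.

\begin{lemma}
Let $V$ and $W$ be normal abstractions of the same type, let $\bar z$ be fresh
for both, and let $R(V,\bar z)\approx R(W,\bar z)$. If
$E(V,\bar z)=E(W,\bar z)$, then $V\approx W$. If $V$ and $W$ satisfy {\rm(c)},
then the hypothesis on $E$ holds automatically.
\end{lemma}
\begin{proof}
We follow the run of $V$ on the block $M[\bar z/\bar x]$, but keep one
declaration for each event. If $e_j$ is new, we rename the bound variables
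$\bar y_j$ to the names of $e_j$, which are not yet free in their scope.
Suppose instead that $e_j$ was first recorded as $e_i$, with $i<j$; this happens
only in $\RC$. Then $t_j\approx t_i$, and we replace $t_j$ by $t_i$. Its free
variables are free in $M[\bar z/\bar x]$ or are names of events declared before
$e_i$. So by (4) we can move its declaration to just after that of $e_i$, and
by (5) delete it, substituting the names of $e_i$ for $\bar y_j$.

We reach a block with results $R(V,\bar z)$ that declares each event of
$E(V,\bar z)$ once, after those whose names are free in it. Do the same for
$W$. Up to $\approx$ on calls and results, the two blocks differ only in the
order of declarations. The two orders are linear extensions of one partial
order, so they are connected by exchanges of adjacent incomparable
declarations. Such an exchange is an instance of (4). No step has changed the
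free variables, and abstracting $\bar z$ gives $V\approx W$.

For the last assertion, consider the sets $E$ of events with this property: if
$e$ has a root in $\bar z$, and a name of $e$ is free in $R(V,\bar z)$ or in a
member of $E$, then $e\in E$. The set $E(V,\bar z)$ has the property, because
the free variables of $V$ have no root in $\bar z$. By (c), each $e_j$ has a
name free in a later call or in the results. So by (6) and downward induction
on $j$, $E(V,\bar z)$ is the least such set. It is therefore determined by the
free variables of $R(V,\bar z)$, and likewise for $W$.
\end{proof}

\section{Coherence in relevant closed categories}

Our main result is the following.

\begin{theorem}
Let $f,g:A\to B$ be morphism-terms of $\RC$. From $f$ and $g$ one can compute a
number $\nu$ such that, for every set $X$ with at least $\nu$ elements,
\[ f=g\mbox{ in }\RC\qquad\mbox{iff}\qquad\Par_X(f)=\Par_X(g). \]
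\end{theorem}

The difficulty lies in the calls of type $\I$. A partial function shows only
whether all of them are defined. We therefore run each abstraction at many
lists, and choose at random which events are to be defined.

Fix closed normal values $V_0$ and $W_0$ of a prime type $T$. Let $\ell$ be the
sum of the lengths of $V_0$, $W_0$ and $T$. Let $K>2\ell$ be the least integer
such that
\begin{equation}
2\ell^2K^{2\ell}\,(1-2^{-\ell-1})^{K-2\ell}<1 .
\end{equation}
For every implicational prime $F$ occurring in $T$, choose $K$ lists of plain
variables whose types are the inputs of $F$. All the variables chosen are to be
distinct. These lists are the {\em probes} for abstractions of type $F$.

Let $\mathcal V$ be the least set that contains $V_0$ and $W_0$ and contains,
with each abstraction, its successors at all fresh probes. Let $\mathcal E$ be
the set of events recorded in these runs. A member of $\mathcal V$ or
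$\mathcal E$ is determined by an occurrence of a value or call in $V_0$ or
$W_0$, together with the probes chosen for the abstractions enclosing it. Hence
\[ |\mathcal V|\leq\ell K^\ell,\qquad|\mathcal E|\leq\ell K^\ell . \]
The roots of a member of $\mathcal V$ meet at most $\ell$ probes, and each run
records at most $\ell$ events.

Given $D\subseteq\mathcal E$, we say that $V$ {\em succeeds} at a fresh probe
$\bar z$ if $E(V,\bar z)\subseteq D$.

\begin{lemma}
There is a set $D\subseteq\mathcal E$ with the following properties.
\begin{itemize}
\item[\rm(i)] Every abstraction in $\mathcal V$ succeeds at some fresh probe.
\item[\rm(ii)] If $V\not\approx W$ are abstractions in $\mathcal V$ of the same
type, then there is a probe $\bar z$, fresh for both, at which either exactly
one of them succeeds, or both succeed and
$R(V,\bar z)\not\approx R(W,\bar z)$.
\end{itemize}
\end{lemma}
\begin{proof}
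Put each event into $D$ independently with probability $1/2$. Fix $V$ and $W$
as in (ii). At least $K-2\ell$ probes are fresh for both; let $\bar z$ be one.

If $E(V,\bar z)=E(W,\bar z)$, then $R(V,\bar z)\not\approx R(W,\bar z)$ by
Lemma~2, and both succeed with probability at least $2^{-\ell}$. Otherwise we
may suppose that some $e$ is in $E(W,\bar z)$ and not in $E(V,\bar z)$. With
probability at least $2^{-\ell-1}$ we have $E(V,\bar z)\subseteq D$ and
$e\notin D$, and then only $V$ succeeds. In either case $\bar z$ is as required
with probability at least $2^{-\ell-1}$.

By (6), the sets $E(V,\bar z)\cup E(W,\bar z)$ for different probes fresh for
both are disjoint. So these trials are independent, and (ii) fails for $V,W$
with probability at most $(1-2^{-\ell-1})^{K-2\ell}$. In the same way, this
number bounds the probability that (i) fails for a given $V$. There are at most
$2|\mathcal V|^2$ requirements, so by (7) some $D$ meets them all.
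\end{proof}

\begin{lemma}
If $|X|>2\ell^2K^\ell$, then $\Par_X(V_0)$ and $\Par_X(W_0)$ are defined, that
is, they are elements of $\Par_X(T)$. If they are equal, then $V_0\approx W_0$.
\end{lemma}
\begin{proof}
Take $D$ from Lemma~3. Let $\mathcal N$ consist of the variables in the probes
and the names of the events in $\mathcal E$. It contains all free variables of
members of $\mathcal V$, and $|\mathcal N|\leq2\ell^2K^\ell<|X|$. For every
prime $F$, the set $\Par_X(F)$ has at least $|X|$ elements, as one sees by
induction from the functions with a one-point domain.

$1^\circ$ By induction on the primes $F$ occurring in $T$, we define an element
$v^\circ\in\Par_X(F)$ for each $v\in\mathcal N$ of type $F$. At the same time
we define a relation $a\Vdash V$, read ``$a$ represents $V$'', between
$\Par_X(F)$ and the members of $\mathcal V$ of type $F$. Both notations extend
to lists componentwise. We maintain two properties:
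\begin{itemize}
\item[$(\alpha)$] if $a\Vdash V$ and $a\Vdash W$, then $V\approx W$;
\item[$(\beta)$] some element of $\Par_X(F)$ represents nothing.
\end{itemize}
If $F$ is a letter, choose the $v^\circ$ distinct, and let $a\Vdash v$ mean
$a=v^\circ$. Both properties are clear.

Let $F$ be implicational. Then $a\Vdash V$ means that for every probe $\bar z$
fresh for $V$,
\[ a(\bar z^\circ)\mbox{ is defined iff $V$ succeeds at $\bar z$, and in that
   case }a(\bar z^\circ)\Vdash R(V,\bar z). \]
Property $(\alpha)$ follows from (ii) and from $(\alpha)$ for the outputs of
$F$. For $(\beta)$, take a function defined at a single tuple different from
the $K$ tuples $\bar z^\circ$. By (i) it represents nothing.

Now let $v\in\mathcal N$ have type $F$, and let $\bar a$ be a tuple of
arguments. Suppose that $\bar a\Vdash\bar U$ for some list $\bar U$ from
$\mathcal V$ and that the event $e$ of $v(\bar U)$ is in $\mathcal E$. By
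$(\alpha)$ for the inputs, $e$ does not depend on the choice of $\bar U$. We put
\[ v^\circ(\bar a)=((e^1)^\circ,\ldots,(e^n)^\circ)\quad\mbox{if }e\in D, \]
and leave $v^\circ(\bar a)$ undefined if $e\notin D$. At all other tuples we
give $v^\circ$ an arbitrary defined value. Such tuples exist by $(\beta)$ for
the first input of $F$. So $v^\circ$ is nonempty and belongs to $\Par_X(F)$.

$2^\circ$ We show by induction on the length of $V\in\mathcal V$ that the
interpretation $V^\circ$ of $V$ under the assignment $v\mapsto v^\circ$ is
defined and represents $V$. For variables this is immediate.

Let $V=\lambda\bar x.M$, and let $a$ be the partial function of $\bar x$
defined by $M$ under this assignment. For a fresh probe $\bar z$, we compute
$a(\bar z^\circ)$ alongside the run of $V$ at $\bar z$. Suppose that
$e_1,\ldots,e_{j-1}\in D$ and that the variables declared so far have received
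the elements assigned to the corresponding names. Let the next call in the run
be $v(\bar U)$. By the induction hypothesis, $\bar U^\circ$ is defined and
represents $\bar U$. So $v^\circ(\bar U^\circ)$ is defined iff $e_j\in D$, and
then it gives $\bar y_j$ the elements assigned to the names of $e_j$.

If some $e_j$ is not in $D$, it follows that $a(\bar z^\circ)$ is undefined.
Otherwise $a(\bar z^\circ)$ is $R(V,\bar z)^\circ$, which by the induction
hypothesis is defined and represents $R(V,\bar z)$. By (i) the second case
occurs for some probe. So $a$ is nonempty, $V^\circ=a$, and $a\Vdash V$.

The lemma follows from $2^\circ$ and $(\alpha)$, applied to $V_0$ and $W_0$.
\end{proof}

To obtain Theorem~1, replace $f$ and $g$ by arrows from $\I$ to a product of
primes, and these by tuples of closed normal values (Lemma~1). Take $\nu$ above
the bound of Lemma~4 for each pair of corresponding members. Then both tuples
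are defined under $\Par_X$. If they are equal there, their members are pairwise
related by $\approx$, and so $f=g$. The converse holds because $\Par_X$ is a
functor.

\section{Coherence in affine closed categories}

The {\em graph} of a morphism-term $f:A\to B$ of $\AC$ is a set of links
between occurrences of letters in $A\To B$, defined as in \cite{KM}. The term
$\mathbf k_A$ has no links. In the type of any other primitive term each index
appears twice, and corresponding occurrences in the two copies are linked. The
graph of $f\cdot g$ is the union of the two graphs, and that of $C\To f$ adds
links between the two copies of $C$. In a composition, two occurrences are
linked if a chain of links through the middle formula joins them. Every link
joins a positive and a negative occurrence, and no occurrence is in two links.
For terms without $\To$ these are the graphs of \cite{P}.

We first study the corresponding notion for a closed normal value $V$ of prime
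type $T$. A {\em place} is an occurrence of a prime in $T$. We put the values
in $V$ at positive places and the bound variables at negative places, beginning
with $V$ at $T$. If an abstraction is at $F$, its variables are at the inputs
of $F$ and its results at the outputs. If the head of a call is a variable at
$N$, its arguments are at the inputs of $N$ and the declared variables at the
outputs. A variable is the head of at most one call, so by induction on depth
each place is {\em occupied} at most once.

The value at an occupied positive letter place $q$ is a variable. Let
$\gamma_V(q)$ be the negative place of that variable. The partial function
$\gamma_V$ is injective and preserves letters.

A place is {\em initial} if it is $T$ or an input. Every letter place is
reached from a unique initial place by passing to outputs zero or more times,
and the places on the way form its {\em spine}. A negative letter place $u$
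{\em opens} a positive letter place $q$ if the spine of $q$ starts at an input
of a place on the spine of $u$. A {\em path} of $V$ is a sequence
$q_0,\ldots,q_k$ of positive letter places such that the spine of $q_0$ starts
at $T$ and $\gamma_V(q_i)$ opens $q_{i+1}$ for $i<k$.

\begin{lemma}
Let $V$ and $W$ be closed normal values of type $T$. If $\gamma_V=\gamma_W$,
then they occupy the same places. Otherwise they have a common path
$q_0,\ldots,q_k$ without repetitions such that $\gamma_V(q_k)$ and
$\gamma_W(q_k)$ are defined and different.
\end{lemma}
\begin{proof}
Consider a call with head at $N$. By (c), one of the variables it declares
occurs further to the right. If this variable has implicational type, it is the
head of another call, and we continue. We end at a letter place $q'$, whose
value stands to the right of the first call, such that $N$ is on the spine of
$\gamma_V(q')$. Conversely, every implicational place on such a spine is the
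place of a head. So $\gamma_V$ determines the places of heads, and hence all
occupied places.

The last member of a path is occupied, by induction on the path. Conversely,
let $q$ be an occupied positive letter place. Either its spine starts at $T$,
or it starts at an argument of a call. In the second case, as just shown, $q$
is opened by $\gamma_V(q')$ for some $q'$ whose value stands further to the
right. By induction from right to left, $q$ ends a path.

If $\gamma_V\neq\gamma_W$, take a shortest path, of $V$ or of $W$, that ends
where these partial functions differ. It has no repetitions, and the functions
agree at its earlier members. So it is a path of both, and its last member is
occupied in both.
\end{proof}

\begin{lemma}
If $\gamma_V=\gamma_W$, then $V\approx W$.
\end{lemma}
\begin{proof}
Give each positive implicational place $F$ its own list $\bar z_F$ of plain
variables, these lists being disjoint. Run $V$ at $\bar z_T$, then run each
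successor that is an abstraction at the list of its place, and so on. The lists
are fresh, since the roots of a successor come from the abstractions enclosing
it. This attaches a term $V_O$ to each occupied place $O$. It is $V$ or the
successor at $O$ if $O$ is positive, and the variable substituted at $O$ if $O$
is negative. Define $W_O$ likewise. By Lemma~5 the same places are involved.

We prove $V_O\approx W_O$ by induction along $V$, read from left to right. An
abstracted variable is treated at its binder, a declared variable after its
call, and a value after its parts. There are four cases.
\begin{itemize}
\item If $O$ is an input of a positive place $F$, both terms are the same
member of $\bar z_F$.
\item If $O$ is the $j$-th output of a negative place, the two calls have the
same event $e$ by the induction hypothesis, and both terms are $e^j$.
\item If $O$ is a positive letter place, the terms are those attached to
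$\gamma_V(O)=\gamma_W(O)$.
\item If $O$ is a positive implicational place, then
$R(V_O,\bar z_O)\approx R(W_O,\bar z_O)$ by the induction hypothesis, and
Lemma~2 applies.
\end{itemize}
For $O=T$ we obtain $V\approx W$.
\end{proof}

\begin{lemma}
Let $2=\{0,1\}$. If $\gamma_V\neq\gamma_W$, then $\Set_2(V)\neq\Set_2(W)$.
\end{lemma}
\begin{proof}
Take the path of Lemma~5. Put $u_i=\gamma_V(q_i)$ for $i\leq k$, and
$u'=\gamma_W(q_k)$. Since $\gamma_V$ and $\gamma_W$ are injective and agree at
$q_0,\ldots,q_{k-1}$, the places $u_0,\ldots,u_k,u'$ are distinct.

We choose an element $a_N\in\Set_2(N)$ for each negative initial place $N$.
Such an element amounts to a family of $2$-valued functions $\varphi_u$, one
for each letter place $u$ whose spine starts at $N$. The arguments of
$\varphi_u$ are indexed by the inputs of the places on that spine.

If the spine of a positive letter place $q$ starts at $G$, and
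$b\in\Set_2(G)$, define $b[q]\in2$ by going down the spine. At each step apply
the current function to the elements $a_N$ of its inputs, and take the output
that leads to $q$. Now put
\[ \varphi_{u_i}=b[q_{i+1}]\quad(i<k),\qquad\varphi_{u_k}=1,\qquad
   \varphi_u=0\quad\mbox{for all other }u, \]
where $b$ is the argument of $\varphi_{u_i}$ at which the spine of $q_{i+1}$
starts. This is a legitimate recursion, since $a_N$ refers only to the elements
chosen for places strictly inside $N$.

Evaluate the parts of $V$ from left to right, giving each abstracted variable
the element $a_N$ of its place, and each declared variable the element supplied
by its call. Let $c(q)$ be the element obtained at the positive letter place
$q$. If $b$ is obtained at the start of the spine of $q$, then $b[q]=c(q)$.
Hence $c(q_i)=c(q_{i+1})$ for $i<k$, and $c(q_k)=1$. So $\Set_2(V)[q_0]=1$.
The same computation for $W$ ends with $\varphi_{u'}$ and gives
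$\Set_2(W)[q_0]=0$.
\end{proof}

\begin{theorem}
Let $f,g:A\to B$ be morphism-terms of $\AC$. Then $f=g$ iff
$\Set_2(f)=\Set_2(g)$. Moreover, $f=g$ if no letter has two negative
occurrences in $A\To B$, or if $f$ and $g$ have the same graph.
\end{theorem}
\begin{proof}
The first assertion follows from Lemmata 1, 6 and 7. If no letter has two
negative occurrences, then the second alternative of Lemma~5 is impossible, so
$f=g$ by Lemmata 1 and 6.

Suppose that $f$ and $g$ have the same graph. Consider all occurrences of
letters in the types of the subterms of $f$, connected by the links and by the
identifications made in forming $f$. Give each connected component a new letter
of its own. We obtain a morphism-term $f':A'\to B'$ such that two occurrences
in $A'\To B'$ carry the same letter only if they are linked. Since the graphs
agree, we can do the same for $g$ so as to obtain $g':A'\to B'$, using separate
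letters for the components that do not reach $A'$ or $B'$. No letter has two
negative occurrences in $A'\To B'$, so $f'=g'$. Substituting the old letters
for the new gives $f=g$.
\end{proof}

\section{Isomorphic objects in relevant closed categories}

Let $\mathbf S$ be the equational calculus whose axioms are those of
commutative monoids for $\cdot$ and $\I$, together with
\[ \I\To C=C,\qquad(A\cdot B)\To C=B\To(A\To C). \]
The {\em arithmetical interpretation} of a formula reads letters as variables,
$\I$ as $1$, $\cdot$ as multiplication, and $A\To C$ as $(C+1)^A-1$. A formula
in the letters $p_1,\ldots,p_k$ defines in this way a positive analytic
function on $(0,\infty)^k$.

A {\em monomial} is a finite multiset of generators, written as a product. A
{\em generator} is a letter or an expression $A\To C$, where $A$ and $C$ are
monomials, $A\neq\I$, and $C$ is not a single implicational generator. By
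induction, every formula is equal in $\mathbf S$ to a monomial.

We use the following case of Ax's theorem (\cite{Ax}, Theorem 3). Differential
algebra has been applied to exponential identities before; see \cite{Wi}.
\begin{quote}\em
If the real analytic functions $u_1,\ldots,u_n$ on $(0,\infty)^k$ are linearly
independent over $\mathbb Q$ modulo constants, then the transcendence degree of
$\mathbb R(u_1,\ldots,u_n,e^{u_1},\ldots,e^{u_n})$ over $\mathbb R$ is at least
$n$ plus the rank of the matrix $(\partial u_i/\partial p_j)$.
\end{quote}

\begin{lemma}
Distinct generators define functions that are algebraically independent over
$\mathbb R$.
\end{lemma}
\begin{proof}
By a {\em pair} we mean $\sigma=(A,C)$, where $A$ and $C$ are monomials, not
both $\I$, and $C$ is not a single implicational generator. Put
$u_\sigma=A\log(C+1)$, and
\[ g_\sigma=\log(C+1),\ \ M_\sigma=C\quad\mbox{if }A=\I;\qquad
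   g_\sigma=M_\sigma=(A\To C)\quad\mbox{if }A\neq\I. \]
Then $e^{u_\sigma}=M_\sigma+1$. The monomials $M_\sigma$ are different from
$\I$ and from each other.

Call a finite set $\Sigma$ of pairs {\em saturated} if it contains all
$(\I,p_i)$ and if, with $(A,C)$, it contains $(\I,C)$ when $C\neq\I$, and
$(A',C')$ for every factor $A'\To C'$ of $A$ or $C$. Every finite set of pairs
lies in a saturated one. So it suffices to prove, by induction on $|\Sigma|$,
that for saturated $\Sigma$ the $k+|\Sigma|$ functions $p_i$ and $g_\sigma$ are
algebraically independent.

The field they generate contains all $u_\sigma$ and $e^{u_\sigma}$. The
Jacobian matrix of the $u_\sigma$ has rank $k$, because of the functions
$\log(p_i+1)$. By Ax's theorem we need only show that the $u_\sigma$ are
linearly independent over $\mathbb Q$ modulo constants.

If $\Sigma$ has members other than the $(\I,p_i)$, let $\tau$ be one of these
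with the most occurrences of letters and $\To$. Then
$\Sigma'=\Sigma-\{\tau\}$ is saturated, and the induction hypothesis applies to
it.

$1^\circ$ Suppose that $\tau$ exists and its first member is not $\I$. For
$\sigma=(A,C)\in\Sigma$, the function $u_\sigma$ is $A\,g_{(\I,C)}$ if
$C\neq\I$, and $A\log2$ otherwise. Up to nonzero constant factors, these are
distinct nonconstant power products of the $p_i$ and the $g_{\sigma'}$ with
$\sigma'\in\Sigma'$. So they are linearly independent modulo constants.

$2^\circ$ In the remaining cases, every factor of every $M_\sigma$ is a letter
or some $g_{\sigma'}$ with $\sigma'\in\Sigma'$. So these factors are
algebraically independent. Suppose that $\sum n_\sigma u_\sigma$ is constant,
with integers $n_\sigma$ not all zero. Then $\prod(M_\sigma+1)^{n_\sigma}$ is
constant as a rational function of the factors. Substitute positive powers of
one indeterminate $t$ for them, so that the $M_\sigma$ become $t^{d_\sigma}$
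with distinct $d_\sigma>0$. Let $d$ be the largest $d_\sigma$ with
$n_\sigma\neq0$. The number $e^{i\pi/d}$ is a root of $t^d+1$ and of no
$t^{d'}+1$ with $0<d'<d$. So the product has a zero or a pole, which is a
contradiction.
\end{proof}

\begin{theorem}
For arbitrary formulae $A$ and $B$ the following are equivalent.
\begin{enumerate}
\item $A=B$ is derivable in $\mathbf S$.
\item $A$ and $B$ are isomorphic in $\RC$.
\item $A$ and $B$ are isomorphic in $\Par$ for every assignment of finite sets
to the letters.
\item $A=B$ holds in the natural numbers under the arithmetical interpretation.
\end{enumerate}
\end{theorem}
\begin{proof}
The axioms of $\mathbf S$ are isomorphisms in every symmetric monoidal closed
category, so 1 implies 2. Freedom of $\RC$ gives 3, and counting elements gives
4.

Assume 4. We may take $A$ and $B$ to be monomials. When all variables but one
are fixed at positive reals, $A-B$ is a logarithmico-exponential function of
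the remaining one. By Hardy's theorem \cite{Ha}, such a function is ultimately
positive, ultimately negative or ultimately zero. If it vanishes at all
positive integers, it is therefore ultimately zero, and by analyticity it
vanishes on $(0,\infty)$. Applying this to one variable after another, we get
$A=B$ on $(0,\infty)^k$. By Lemma~8, $A$ and $B$ are the same monomial, which
gives 1.
\end{proof}

\section{Some consequences of the coherence}

By Theorems 1 and 2, equality of arrows is decidable in $\RC$ and in $\AC$. The
functor $\Set_2$ is faithful on $\AC$, and $\Par_X$ is faithful on $\RC$ for
every infinite $X$. No single finite $X$ will do for $\RC$. Indeed, the terms
$h(x)$, $h(h(x))$, \ldots\ denote infinitely many arrows $(p\To p)\cdot p\to p$,
as the successor function shows. For the same reason, no relation between
occurrences of letters can determine the arrows of $\RC$.

In \cite{P} the free relevant and affine categories are shown to be
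subcategories of the free cartesian category. For closed categories we have the
following.

\begin{theorem}
The canonical functor $\AC\to\CC$ is faithful. The canonical functor
$\RC\to\CC$ is injective on the arrows $A\to B$ whenever $A\To B$ is proper.
\end{theorem}
\begin{proof}
The functors $\Set_X$ factor through $\CC$. So the first assertion follows from
Theorem~2, and for the second it suffices to prove Lemma~4 with $\Set_X$ in
place of $\Par_X$ when $T$ is proper.

In that case no call has type $\I$, so all members of $\mathcal V$ satisfy (c).
By Lemma~2, the set $D=\mathcal E$ has properties (i) and (ii) of Lemma~3, and
every run succeeds. Repeat the proof of Lemma~4 with this $D$ and with total
functions. The clause that leaves $v^\circ(\bar a)$ undefined never applies.
Property $(\beta)$ served only to make $v^\circ$ nonempty and is dropped. The
rest is unchanged.
\end{proof}

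If $A$ and $B$ contain no implication, the negative occurrences of letters in
$A\To B$ are those in $A$. So the next theorem extends the relevant half of the
result quoted in Section~1, as Theorem~2 extends the affine half.

\begin{theorem}
If $A\To B$ is proper and no letter has two negative occurrences in it, then
$\RC$ has at most one arrow $A\to B$.
\end{theorem}
\begin{proof}
By Theorem~4 it suffices to prove uniqueness in $\CC$. This is the theorem of
\cite{Ao} with products added, and we include the argument. An arrow $\I\to T$
of $\CC$, with $T$ prime, is given by a closed long normal term of the typed
lambda calculus with finite products. We use places and spines as in Section~5.

A subterm at a positive implicational place is an abstraction of a tuple. A
subterm at a positive letter place is a variable followed by applications and
projections along the spine of a negative place with the same letter, and there
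is only one such place. So the subterm at a positive place is determined by that
place, apart from the choice of a binder for each variable. In particular, two
subterms at one place have the same length, and neither properly contains the
other. Hence each variable has only one possible binder, and the term is unique.
\end{proof}

\noindent{\bf Example}\quad
Properness cannot be dropped from Theorems 4 and 5, as the triple dual diagram
of \cite{KM} shows. Write $A^*$ for $A\To\I$. For $u$ of type $p^{***}$ and $v$
of type $p^{**}$, the terms
\[ u(v)\qquad\mbox{and}\qquad v(\lambda x.u(\lambda h.h(x))) \]
denote arrows $p^{***}\cdot p^{**}\to\I$. The letter $p$ has one negative
occurrence in this type, and the arrows are equal in $\CC$. In $\Par$, the set
$Y^*$ consists of the nonempty subsets of $Y$. Take $X=\{0,1\}$, $v=\{X\}$ and
$u=\{v\}$. The first term is defined. For each $x$, the term $\lambda h.h(x)$
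denotes a set with two elements, which is not $v$, so the second term is
undefined. The two arrows are thus different in $\RC$. Theorem~1 says that
partial functions detect every such difference.

\end{document}
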